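\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\kl}{\operatorname{kl}}

\begin{document}

\begin{center}
\LARGE\bf Additive Models Are Least Favorable: Sharp Rosenbaum Bounds for Several Unobserved Covariates with Arbitrary Interactions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A sensitivity analysis is usually explained through one unobserved covariate that enters the treatment model additively. The real concern is often about several, which may interact with each other and with the observed covariates. Suppose that $K$ unobserved covariates are independent given the observed ones, and that each can change the odds of treatment by a factor of at most $\Gamma$. The Rosenbaum bounds must then be applied with parameter $\Gamma^K$. We determine exactly what such covariates can do. Every joint distribution of treatment and potential outcomes that they can produce, with interactions of any form, is also produced by a mixture of additive models with binary covariates and the same propensity score. This holds for every $K$ and for general link functions. We derive sharp bounds, under which hidden bias accumulates like $\sqrt K\log\Gamma$ rather than $K\log\Gamma$, and a finite-sample test for average effects in matched studies. The proof rests on a new extremal property of the binomial distribution, which also gives the exact isoperimetric inequality for the Hamming distance over all product probability spaces.
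\end{abstract}

\noindent{\it Keywords:} Causal inference; Interactions; Isoperimetric inequality; Matching; Multiple confounders; Sensitivity analysis.

\section{Introduction}

Matching makes treated and control units comparable in the covariates that were recorded. They may still differ in covariates that were not, and a sensitivity analysis asks how strong those would have to be to explain the findings. The Rosenbaum bounds (Rosenbaum, 1987, 2002) measure this strength by the largest ratio of the odds of treatment between two matched units. The ratio is commonly interpreted through a logit model with a single additive unobserved covariate.

Heng and Small (2020) showed that the bounds can be loose when that covariate interacts with an observed one, as a genotype may interact with the environment. They sharpened the bounds for one linear two-way interaction. They left open higher-order, nonlinear and multiple interactions and the weak null hypothesis, and asked what other structure could be exploited. Other refinements let the bias vary across matched sets (Hasegawa and Small, 2017; Fogarty and Hasegawa, 2019; Wu and Li, 2025) or restrict the distribution of the confounder given the outcomes (Lin, Fogarty and Xu, 2026).

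Seldom is only one covariate unobserved. A behavior may be influenced by many genes, each weakly, and by their interactions. Existing analyses of several biases use a parametric model (Groenwold et al., 2016), multiply bounds for the separate biases (Smith, Mathur and VanderWeele, 2021), or let the confounders enter the treatment logit additively (Frazier, Heng and Zhou, 2026). A single overall bound (Rosenbaum, 2002; Ding and VanderWeele, 2016) allows any interactions, but it makes no use of the fact that each covariate is weak.

In this article, we find the sharp bounds for several independent unobserved covariates whose interactions are unrestricted. Theorem~\ref{thm:rep} shows that interactions create no hidden bias beyond that of additive models with binary covariates, the kind of model that goes back to Rosenbaum and Rubin (1983). It follows from an extremal inequality for functions of independent variables (Theorem~\ref{thm:ext}), which also gives an analogue of Harper's isoperimetric theorem for arbitrary product spaces (Corollary~\ref{cor:iso}). Theorem~\ref{thm:sharp} gives sharp bounds for matched studies, with covariates of unequal strengths and an unknown propensity score. The gain can be large. Nine covariates that can each double the odds of treatment produce the same maximal risk difference as one covariate with $\Gamma=5.6$, whereas the Rosenbaum bounds would use $\Gamma=512$.

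\section{A brief review, and a model with several unobserved covariates}\label{sec:model}

A unit has observed covariates $x$, unobserved covariates $u=(u_1,\dots,u_K)$, real-valued potential outcomes $(r_T,r_C)$ and a treatment indicator $Z$. We observe $x$, $Z$ and $R=Zr_T+(1-Z)r_C$. Write $\pi=\pr(Z=1\mid x,u)$, and let $e(x)=\pr(Z=1\mid x)$ be the propensity score. The Rosenbaum bounds with parameter $\Gamma$ state that two units with the same $x$ have treatment probabilities satisfying
\begin{equation}\label{eq:ros}
\Gamma^{-1}\le \frac{\pi(1-\pi')}{\pi'(1-\pi)}\le\Gamma .
\end{equation}

Let $H:\mathbb R\to(0,1)$ be a continuously differentiable bijection with $H'>0$, such as the logistic or normal distribution function. We assume the following.
\begin{itemize}
\item[(A1)] $Z$ is independent of $(r_T,r_C)$ given $(x,u)$.
\item[(A2)] $u_1,\dots,u_K$ are independent given $x$.
\item[(A3)] $\pi=H\{f(x,u)\}$, where $f$ is measurable and $|f(x,u)-f(x,u')|\le\gamma_k$ whenever $u$ and $u'$ differ only in the $k$th coordinate. Here $\gamma_1,\dots,\gamma_K>0$.
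\end{itemize}
Each $u_k$ may be discrete, continuous or vector-valued, and its distribution may depend on $x$ in any way. The function $f$ may contain interactions of any order and form among all the covariates. The dependence of the outcomes on $(x,u)$ is unrestricted. Assumption (A2) is natural for unlinked genetic loci within an ancestry group.

For the logistic link, (A3) says that $u_k$ alone can change the odds of treatment by at most $\Gamma_k=\exp(\gamma_k)$. When $K=1$ this is (\ref{eq:ros}). In general it implies (\ref{eq:ros}) only with $\Gamma=\prod_k\Gamma_k$.

We identify $y\in\{0,1\}^K$ with a subset of $\{1,\dots,K\}$ and write $|y|$ for its size. For $p\in[0,1]^K$, $Q_p$ is the distribution of independent Bernoulli$(p_k)$ coordinates. For a scalar $p$, $S_p$ is a Binomial$(K,p)$ variable.

\section{Interactions cannot increase hidden bias}

Let $\gamma_1=\dots=\gamma_K=\gamma$ and fix $e\in(0,1)$. For $p\in[0,1]$, let $c(p)$ be the unique solution of $E\,H\{c(p)+\gamma S_p\}=e$. An \emph{additive model} first draws a prevalence $p$ from some distribution $\nu$ on $[0,1]$, and then sets
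\begin{equation}\label{eq:add}
u_1^*,\dots,u_K^*\mid p\ \sim\ \text{i.i.d. Bernoulli}(p),\qquad
\pi^*=H\Big\{c(p)+\gamma\sum_k u_k^*\Big\}.
\end{equation}
Given $(p,u^*)$, treatment is assigned with probability $\pi^*$, independently of the potential outcomes. With $p$ in the role of $x$, an additive model satisfies (A1)--(A3) and has propensity score $e$. Our main result is the converse.

\begin{theorem}\label{thm:rep}
Suppose that (A1)--(A3) hold with $\gamma_1=\dots=\gamma_K=\gamma$ in a population in which $e(x)=e$, such as a single value of $x$ or a level set of the propensity score. Then for every continuous convex function $\Psi$ on $[0,1]$,
\begin{equation}\label{eq:cx}
E\,\Psi(\pi)\le\max_{0\le p\le1}E\,\Psi\big[H\{c(p)+\gamma S_p\}\big].
\end{equation}
Moreover, some additive model (\ref{eq:add}) has exactly the same joint distribution of $(r_T,r_C,Z)$ as the population.
\end{theorem}

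All proofs are in the Appendix. Theorem~\ref{thm:rep} applies to every causal quantity at once, including average effects, quantile effects and the proportion of units harmed. Given the propensity score and the distribution of $(R,Z)$ at each of its values, the sharp bounds under arbitrary interactions are those under (\ref{eq:add}). A search over all functions $f$ and all distributions of $u$ is replaced by a search over mixtures of a one-parameter family.

The theorem is a consequence of the following inequality. Call a locally Lipschitz function $\Lambda:\mathbb R\to\mathbb R$ \emph{V-shaped at} $v\in[-\infty,\infty]$ if $\Lambda'<0$ almost everywhere on $(-\infty,v)$ and $\Lambda'>0$ almost everywhere on $(v,\infty)$.

\begin{theorem}\label{thm:ext}
Let $u_1,\dots,u_K$ be independent, and let $f=f(u)$ be a measurable function that changes by at most $1$ when one coordinate is changed. Let $F$ be nondecreasing and $G$ nonincreasing, both locally Lipschitz. Suppose that for all $\lambda_1,\lambda_2>0$ the function $\lambda_1F+\lambda_2G$ is V-shaped at some point. Then there are $c\in\mathbb R$ and $p\in[0,1]$ such that
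\[
E\,F(f)\le E\,F(c+S_p)\qquad\text{and}\qquad E\,G(f)\le E\,G(c+S_p).
\]
\end{theorem}

Thus a single binomial variable is at least as extreme as $f$ in both tails. The usual martingale argument reveals the coordinates one at a time and lets each Bernoulli parameter depend on the past. Such adaptivity can strictly increase the worst case (Dong, Durfee and Rogers, 2020), so we argue differently. We perturb an extremal function and use Katona's (1964) theorem on intersecting families to show that it must be additive.

\begin{corollary}\label{cor:iso}
Let $P$ be any product of $K$ Borel probability measures on Polish spaces. Let $A$ and $B$ be Borel sets such that each point of $A$ differs from each point of $B$ in at least $D$ coordinates, where $D\in\{1,\dots,K\}$. Then there are $p\in[0,1]$ and $r\in\{0,\dots,K-D\}$ such that
\[
P(A)\le\pr(S_p\le r)\qquad\text{and}\qquad P(B)\le\pr(S_p\ge r+D).
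\]
\end{corollary}

For every $p$ and $r$, equality holds for two opposite Hamming balls in $\{0,1\}^K$, so the corollary is exact. Harper (1966) solved the isoperimetric problem for the uniform measure on the cube, and Bollob\'as and Leader (1991) treated monotone sets under a biased measure. For general product spaces, the earlier results we know of are exponential bounds (Talagrand, 1995) and exact large-deviation exponents (Alon, Boppana and Spencer, 1998; Yu, 2022).

\begin{example}
Let $K=3$ and $D=2$. The largest possible value of $\min\{P(A),P(B)\}$ is $(1-p)^3\approx0.278$, where $p\approx0.347$ solves $(1-p)^3=3p^2-2p^3$. Under the uniform measure on the cube it is only $1/4$. So the least favorable prevalence need not be $1/2$, even in a symmetric problem.
\end{example}

\section{Sharp bounds accounting for all interactions}

A matched analysis ordinarily does not use the propensity score. We now give bounds that hold whatever its value. From here on the link is logistic, and the $\Gamma_k$ may be unequal.

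Consider $I$ matched sets, where set $i$ has one treated unit and one or more controls, all with covariates $x_i$. Suppose that $r_T,r_C\in[0,1]$, as for a binary outcome or a bounded score. Put
\[
a_i=E(r_C\mid x_i,Z=1),\qquad b_i=E(r_C\mid x_i,Z=0),
\]
and let $\bar a$ and $\bar b$ be their averages over the sets. We can estimate $\bar b$ but not $\bar a$, and $\bar a-\bar b$ is the hidden bias.

For $p\in[0,1]^K$ let $p_k^+=\Gamma_kp_k/(1-p_k+\Gamma_kp_k)$. For $\lambda\ge0$ and $b\in[0,1]$, define
\[
\delta(\lambda)=\max_{p\in[0,1]^K}\ \sum_{y\in\{0,1\}^K}\{Q_{p^+}(y)-\lambda Q_p(y)\}_+,
\qquad
\rho(b)=\inf_{\lambda\ge0}\{\lambda b+\delta(\lambda)\}.
\]

\begin{theorem}\label{thm:sharp}
Under (A1)--(A3), $a_i-\lambda b_i\le\delta(\lambda)$ for all $i$ and all $\lambda\ge0$. Consequently
\begin{equation}\label{eq:rho}
\bar a\le\rho(\bar b).
\end{equation}
Both bounds are sharp. The supremum of $a_i-\lambda b_i$ over all models satisfying (A1)--(A3) is $\delta(\lambda)$. For every $b\in[0,1]$, there are matched studies satisfying (A1)--(A3) with $(\bar b,\bar a)$ arbitrarily close to $\{b,\rho(b)\}$.

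If $\Gamma_1=\dots=\Gamma_K=\Gamma$ and $\lambda>0$, then
\begin{equation}\label{eq:formula}
\delta(\lambda)=\max_{1\le r\le K}\big\{\pr(S_{q_r^+}\ge r)-\lambda\pr(S_{q_r}\ge r)\big\},
\end{equation}
where $q_r$ is the point of $[0,1]$ nearest to $\{(\Gamma^r/\lambda)^{1/(K+1)}-1\}/(\Gamma-1)$.
\end{theorem}

For $K=1$, (\ref{eq:rho}) is the familiar statement that the odds ratio of $\bar a$ to $\bar b$ is at most $\Gamma$. The function $\delta$ and a formula equivalent to (\ref{eq:formula}) were obtained in differential privacy by Dong, Durfee and Rogers (2020), who compare two \emph{product} distributions. In our problem $u$ generally has a product distribution in neither treatment group, because conditioning on $Z$ makes its coordinates dependent. The new content of Theorem~\ref{thm:sharp} is that neither this dependence nor any interaction enlarges the bound.

Let $\Phi$ be the standard normal distribution function and $\|\gamma\|=(\sum_k\gamma_k^2)^{1/2}$. The next result says that independent hidden biases add in quadrature. Its limit is in the spirit of the central limit theorems of Dong, Roth and Su (2022).

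\begin{corollary}\label{cor:gauss}
For all $K$, all $\gamma_1,\dots,\gamma_K$ and all $b\in(0,1)$,
\[
\rho(b)\le\Phi\big\{\Phi^{-1}(b)+(\pi/8)^{1/2}\|\gamma\|\big\},
\]
where $(\pi/8)^{1/2}\approx0.627$ is a numerical constant. If $\max_k\gamma_k\to0$ and $\|\gamma\|\to\sigma\in(0,\infty)$, then $\rho(b)\to\Phi\{\Phi^{-1}(b)+\sigma/2\}$.
\end{corollary}

Table~\ref{tab} reports $\delta(1)$, the largest risk difference that hidden bias alone can produce.

\begin{table}[ht]
\centering
\caption{The largest spurious risk difference when each of $K$ unobserved covariates can double the odds of treatment. The normal limit is an approximation, not a bound. The last row gives the $\Gamma$ of a single covariate with the same $\delta(1)$.}\label{tab}
\smallskip\small
\begin{tabular}{lcccccc}
 & $K=1$ & $K=2$ & $K=3$ & $K=5$ & $K=9$ & $K=25$\\
Bound from (\ref{eq:ros}) with $\Gamma=2^K$ & 0.172 & 0.333 & 0.478 & 0.700 & 0.915 & 1.000\\
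Sharp bound $\delta(1)$ & 0.172 & 0.203 & 0.255 & 0.315 & 0.406 & 0.617\\
Normal limit & 0.138 & 0.194 & 0.236 & 0.302 & 0.397 & 0.614\\
Equivalent single $\Gamma$ & 2.0 & 2.3 & 2.8 & 3.7 & 5.6 & 17.9
\end{tabular}
\end{table}

\begin{remark}
Theorem~\ref{thm:sharp} is proved one matched set at a time, so the $\Gamma_k$ may depend on $x_i$, as in Heng and Small (2020). One then replaces $\delta$ by the average of the set-specific functions $\delta_i$. For an unbounded outcome, (\ref{eq:rho}) applies to $1\{r_C>t\}$ for every $t$, and so bounds the whole counterfactual distribution.
\end{remark}

\section{Implementation of the sharp bounds}

Suppose that the units are sampled independently from a population, and that disjoint, exactly matched sets are formed using only their covariates $x$ and treatments. We condition on these. Let $\mu_i=E(r_T\mid x_i,Z=1)$, with average $\bar\mu$. Then $\tau=\bar\mu-\bar a$ is the average effect on the treated at the matched covariate values. By Theorem~\ref{thm:sharp}, $\tau\ge\bar\mu-\rho(\bar b)$.

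Let $T_i$ be the treated outcome and $C_i$ the mean control outcome in set $i$, with averages $\bar T$ and $\bar C$. Let $\kl(s,t)$ be the Kullback--Leibler divergence of Bernoulli$(s)$ from Bernoulli$(t)$. Put $\kl_+(s,t)=\kl(s,t)$ if $s>t$ and $\kl_-(s,t)=\kl(s,t)$ if $s<t$, each being zero otherwise. For $\tau_0\in[-1,1]$, define
\[
W=I\cdot\inf\big\{\kl_+(\bar T,\mu)+\kl_-(\bar C,b):\ \mu,b\in[0,1],\ \mu\le\tau_0+\rho(b)\big\}.
\]
This is a convex minimization in two variables.

\begin{corollary}\label{cor:test}
Under (A1)--(A3), $(1+W)\exp(-W)$ is a valid p-value for the weak null hypothesis $\tau\le\tau_0$, for every $I$ and any heterogeneity of effects. If $(\bar\mu,\bar b)\to(\mu,b)$ as $I\to\infty$ and $\mu-\rho(b)>\tau_0$, the power tends to one.
\end{corollary}

Inverting the test gives a finite-sample lower confidence limit for $\tau$. The test is consistent against every $\tau_0$ below the sharp bound $\mu-\rho(b)$.

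\section{Illustration: how many unobserved covariates would it take?}

Consider a hypothetical study of $1000$ pairs, in which $700$ treated units and $300$ controls have the outcome. A critic proposes $K$ independent unobserved covariates, each able to double the odds of treatment, and declines to say how they interact.

By the first row of Table~\ref{tab}, the Rosenbaum bounds allow three such covariates to explain the whole risk difference of $0.4$. By Theorem~\ref{thm:sharp}, nine are needed, since $\delta(1)=0.384$ for $K=8$ and $\delta(1)=0.406$ for $K=9$.

To account for sampling error, take $\tau_0=0$. The minimization defining $W$ is invariant under $(\mu,b)\mapsto(1-b,1-\mu)$, so $W=2000\,\kl_+[0.7,\{1+\delta(1)\}/2]$. The p-value is $0.003$ for $K=5$ and $0.06$ for $K=6$. The same test with a single parameter $\Gamma=2^K$ gives $0.04$ for $K=2$ and $1$ for $K=3$.

\section{Discussion}

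When the concern is about several distinct sources of confounding, an investigator can state a bound $\Gamma_k$ for each and report Corollary~\ref{cor:test} beside the usual analysis. There is no need to specify interactions. Covariates that are thought to be dependent should be grouped into one vector $u_k$, with one bound for the group.

The results have limitations. First, some condition like (A2) is necessary: if $u_1=\dots=u_K$, the covariates can act as one with parameter $\prod_k\Gamma_k$. Second, Theorems~\ref{thm:rep} and~\ref{thm:ext} use a common bound $\gamma$. Theorem~\ref{thm:sharp} allows unequal bounds, but it is sharp only among bounds that ignore the propensity score. Third, our inference assumes random sampling and exact matching, whereas the Rosenbaum analysis conditions on the potential outcomes and on $u$. Fourth, the test uses only the two mean outcomes, and we do not claim that it is most powerful. Extending Theorem~\ref{thm:rep} to unequal bounds and to weakly dependent covariates is a natural next problem.

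\section*{Appendix}

The \emph{increments} of a function $g$ on a cube are the differences $g(y\cup\{k\})-g(y)$ with $k\notin y$. An \emph{up-set} is a family closed under supersets, and a \emph{down-set} is a family closed under subsets.

\subsection*{Three lemmas}

The first lemma combines monotone rearrangement with a standard two-point reduction; compare Owhadi et al.\ (2013).

\begin{lemma}\label{lem:red}
Let $u_1,\dots,u_K$ be independent, and let $f(u)$ change by at most $\gamma_k$ when coordinate $k$ is changed. Let $F$ and $G$ be continuous. Then there are $p\in[0,1]^K$ and $g:\{0,1\}^K\to\mathbb R$, with increments in $[0,\gamma_k]$ in direction $k$, such that under $Q_p$ we have $E\,F(g)\ge E\,F(f)$ and $E\,G(g)=E\,G(f)$.
\end{lemma}

\begin{proof}
For $k=1,\dots,K$ in turn, hold the other coordinates fixed. Replace $u_k$ by a uniform variable on $(0,1)$, and replace $f$ by the quantile function of $f$ in coordinate $k$. This preserves the distribution of $f$. Taking quantiles preserves order and commutes with adding constants. So it also preserves the bounds on differences, and monotonicity in the coordinates already treated. We may therefore assume that $f$ is nondecreasing on $(0,1)^K$.

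The bounded planar vector $E[\{F(f),G(f)\}\mid u_1]$ has its mean in the convex hull of its values, hence in a possibly degenerate triangle spanned by three of them. Move the mean in the direction $(1,0)$ as far as the triangle allows. The new point is a mixture of two vertices. So we can give $u_1$ a two-point distribution without decreasing $E\,F(f)$ or changing $E\,G(f)$. Repeat this for the other coordinates, and label the two points of each coordinate $0$ and $1$ in increasing order.
\end{proof}

We use the following theorem of Katona (1964). Let $1\le\ell\le r$, and suppose that any two members of a family of $r$-element sets share at least $\ell$ elements. Then the number of $(r-\ell)$-element sets contained in some member is at least the number of members.

\begin{lemma}\label{lem:mlr}
Let $Q$ be a product measure on $\{0,1\}^n$ and let $d\ge-1$ be an integer. Let $\mathcal U$ be an up-set and $\mathcal D$ a down-set such that $|y\setminus z|\ge d$ for all $y\in\mathcal U$ and $z\in\mathcal D$. Put
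\[
R_j=Q(y\in\mathcal U,\ |y|=j+d),\qquad L_j=Q(z\in\mathcal D,\ |z|=j).
\]
Then $R_iL_j\le R_jL_i$ for all integers $i<j$.
\end{lemma}

\begin{proof}
Both sides are sums of $Q(y)Q(z)$ over pairs in $\mathcal U\times\mathcal D$ with $|y|+|z|=i+j+d$. Group the pairs by their intersection $N$ and symmetric difference $J$. The weight $Q(y)Q(z)$ is constant in each group, so it suffices to compare numbers of pairs. The pairs in a group are $z=N\cup w$ and $y=N\cup(J\setminus w)$, where $w$ ranges over the down-set
\[
\mathcal W=\{w\subseteq J:\ N\cup w\in\mathcal D,\ N\cup(J\setminus w)\in\mathcal U\}.
\]
Let $r=j-|N|$ and $\ell=j-i$, so that $|J|=2r-\ell+d$. The left side counts the members of $\mathcal W$ of size $r$, and the right side counts those of size $r-\ell$.

Suppose that $w,w'\in\mathcal W$ have size $r$, possibly with $w=w'$. Applying the hypothesis to $N\cup(J\setminus w)$ and $N\cup w'$ gives $|J\setminus(w\cup w')|\ge d$. Hence $|w\cup w'|\le2r-\ell$, that is, $|w\cap w'|\ge\ell$. Since $\mathcal W$ is a down-set, Katona's theorem gives the result.
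\end{proof}

The next lemma is the key step. It says that a V-shaped objective can be improved, either by raising one function or by lowering another, except in one rigid configuration.

\begin{lemma}\label{lem:key}
Let $Q$ be a product measure on $\{0,1\}^n$ with full support, where $n\ge0$, and let $\Lambda$ be V-shaped at $0$. Let $g$ and $\tilde g$ have increments in $[0,1]$, with $\tilde g\le g+1$. Put
\[
h(y)=|y|-g(y),\qquad \tilde h(y)=|y|-\tilde g(y),\qquad M=\max h,\qquad m=\min\tilde h.
\]
Suppose that $M-m=d+\eta$ with an integer $d\ge-1$ and $\eta\in(0,1]$. Suppose also that for all $\theta\in[0,\eta]$,
\begin{equation}\label{eq:pert}
E\,\Lambda(\max\{g,|y|-M+\theta\})\le E\,\Lambda(g),\qquad
E\,\Lambda(\min\{\tilde g,|y|-m-\theta\})\le E\,\Lambda(\tilde g).
\end{equation}
Then $d\ge0$, and there is a set $T$ with $|T|=d$, $h(T)=M$ and $\tilde h(T^c)=m$.
\end{lemma}

\begin{proof}
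The functions $h$ and $\tilde h$ have increments in $[0,1]$, and $h\le\tilde h+1$. For $0<\theta<\eta$, define the up-set $\mathcal U_\theta=\{h>M-\theta\}$ and the down-set $\mathcal D_\theta=\{\tilde h<m+\eta-\theta\}$. If $y\in\mathcal U_\theta$ and $z\in\mathcal D_\theta$, then
\[
d<h(y)-\tilde h(z)\le h(y)-h(z)+1\le|y\setminus z|+1 .
\]
So $|y\setminus z|\ge d$, and Lemma~\ref{lem:mlr} applies. Write $R_j(\theta)$ and $L_j(\theta)$ for the probabilities in that lemma. As $\theta$ increases, $R_j$ is a nondecreasing step function and $L_j$ is a nonincreasing one. Put $t_j(\theta)=j-m-\eta+\theta$ and
\[
A(\theta)=\sum_j\Lambda'\{t_j(\theta)\}R_j(\theta),\qquad
B(\theta)=\sum_j\Lambda'\{t_j(\theta)\}L_j(\theta).
\]
Almost everywhere, $A$ is the derivative in $\theta$ of $E\,\Lambda(\max\{g,|y|-M+\theta\})$, and $B$ is the derivative in $\theta$ of $E\,\Lambda(\min\{\tilde g,|y|-m-\eta+\theta\})$. Thus (\ref{eq:pert}) says that
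\begin{equation}\label{eq:int}
\int_0^\theta A\le0\le\int_\theta^\eta B\qquad\text{for all }\theta\in[0,\eta].
\end{equation}

Let $i_0=\min\{|y|:h(y)=M\}-d$ and $j_0=\max\{|z|:\tilde h(z)=m\}$. The inequality $|y\setminus z|\ge d$ gives $i_0\ge0$ and $j_0\le n-d$. For every $\theta$, we have $R_j(\theta)>0$ when $i_0\le j\le n-d$, and $L_j(\theta)>0$ when $0\le j\le j_0$.

For $\theta$ near $0$ we have $\mathcal U_\theta=\{h=M\}$. If $i_0\ge m+\eta$, then $A>0$ almost everywhere near $0$, contradicting (\ref{eq:int}). For $\theta$ near $\eta$ we have $\mathcal D_\theta=\{\tilde h=m\}$. If $j_0\le m$, then $B<0$ almost everywhere near $\eta$, again contradicting (\ref{eq:int}). Hence $i_0<m+1$ and $j_0>m$, and the integer $s=\lfloor m\rfloor+1$ satisfies $i_0\le s\le j_0$. It follows that $R_s(\theta)>0$ and $L_s(\theta)>0$ for all $\theta\in(0,\eta)$.

We have $t_j(\theta)>0$ for $j>s$ and $t_j(\theta)<0$ for $j<s$. By Lemma~\ref{lem:mlr}, every term of
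\[
L_sA-R_sB=\sum_{j\ne s}\Lambda'(t_j)\,(R_jL_s-R_sL_j)
\]
is therefore nonnegative almost everywhere. On the other hand, $L_s$ is almost everywhere a nonnegative combination of indicators of intervals $(0,\theta)$, and $R_s$ is one of indicators of intervals $(\theta,\eta)$. So (\ref{eq:int}) gives $\int_0^\eta(L_sA-R_sB)\le0$. Hence every term vanishes almost everywhere. For almost every $\theta$ and all $j$, we conclude that $R_j(\theta)>0$ if and only if $L_j(\theta)>0$.

Take such a $\theta$ near $0$. Since $L_0>0$, we get $R_0>0$. Thus some $T$ has $|T|=d$ and $h(T)=M$, and in particular $d\ge0$. Now take such a $\theta$ near $\eta$. Since $R_{n-d}>0$, we get $L_{n-d}>0$. Thus some $z$ has $|z|=n-d$ and $\tilde h(z)=m$. Finally, $|T\setminus z|\ge d$ forces $z=T^c$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:rep}}

\begin{proof}
We use Theorem~\ref{thm:ext}, which is proved next. By rescaling the argument of $H$, assume that $\gamma=1$. Fix $x$.

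First let $\Psi$ be continuously differentiable on $[0,1]$ with strictly increasing derivative. Choose $C>\max|\Psi'|$, and put $F=\Psi\circ H+CH$ and $G=\Psi\circ H-CH$. Then $F$ is increasing, $G$ is decreasing, and
\[
(\lambda_1F+\lambda_2G)'=\big\{(\lambda_1+\lambda_2)\,\Psi'\circ H+(\lambda_1-\lambda_2)C\big\}H'.
\]
The factor in braces is strictly increasing, so Theorem~\ref{thm:ext} applies and gives $c$ and $p$. If $c\le c(p)$, then $E\,F(f)\le E\,F\{c(p)+S_p\}$. If $c\ge c(p)$, then $E\,G(f)\le E\,G\{c(p)+S_p\}$. Both $H(f)$ and $H\{c(p)+S_p\}$ have mean $e$, so either inequality gives (\ref{eq:cx}) conditionally on $x$. The maximum in (\ref{eq:cx}) exists because $c(p)$ is continuous. Averaging over $x$ and approximating uniformly gives (\ref{eq:cx}) for every continuous convex $\Psi$.

Let $J(\nu,\Psi)=E\,\Psi(\pi^*)-E\,\Psi(\pi)$, where $\pi^*$ follows (\ref{eq:add}) with mixing distribution $\nu$. This function is affine in each argument. It is continuous in $\nu$ on the weakly compact set of distributions on $[0,1]$. By (\ref{eq:cx}), $\max_\nu J(\nu,\Psi)\ge0$ for every $\Psi$. The minimax theorem (Fan, 1953) then gives a single $\nu$ with $J(\nu,\Psi)\ge0$ for all continuous convex $\Psi$. By Strassen's (1965) theorem, this is equivalent to the existence of a coupling with $E(\pi^*\mid\pi)=\pi$.

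Draw $(\pi,\pi^*)$ from this coupling. Next draw $(p,u^*)$ from its conditional distribution given $\pi^*$ under (\ref{eq:add}). Independently, draw $(r_T,r_C)$ from its conditional distribution given $\pi$ in the original population. Finally draw $Z$ as Bernoulli$(\pi^*)$. Since $\pi^*$ is a function of $(p,u^*)$, this is an additive model. In it, $(\pi,r_T,r_C)$ has its original distribution, and
\[
\pr(Z=1\mid\pi,r_T,r_C)=E(\pi^*\mid\pi)=\pi .
\]
By (A1), the original population also has $\pr(Z=1\mid\pi,r_T,r_C)=\pi$. So the two distributions of $(r_T,r_C,Z)$ agree.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:ext}}

\begin{proof}
Let $\alpha=E\,F(f)$ and $\beta=E\,G(f)$. The range of $f$ has diameter at most $K$. If $\alpha=\inf F$, take $p=0$ and $c=\inf f$. If $\beta=\inf G$, take $p=0$ and $c=\sup f$. Otherwise there are $\epsilon,C>0$ with $F\le\alpha-\epsilon$ on $(-\infty,-C]$ and $G\le\beta-\epsilon$ on $[C,\infty)$.

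\emph{Step 1: an extremal function.} Fix $N$ with $\exp(N\epsilon)>2$. We minimize
\[
\Theta(\phi)=\exp[N\{\alpha-E\,F(\phi)\}]+\exp[N\{\beta-E\,G(\phi)\}]
\]
over all product spaces with $K$ factors and all $\phi$ that change by at most $1$ in each coordinate. We have $\Theta(f)=2$, and $\Theta(\phi)\le2$ implies $|\phi|\le C+K$. By Lemma~\ref{lem:red} and compactness, the minimum is attained by some $\phi$ on $\{0,1\}^K$ with increments in $[0,1]$, under some $Q_p$.

We may assume that every $p_k\in(0,1)$. Indeed, if $p_k\in\{0,1\}$, replace $\phi$ by its section at $y_k=p_k$, regarded as a function that does not depend on $y_k$, and reset $p_k=1/2$.

We will show that $\phi(y)=c+|y|$ and that the $p_k$ are equal. This suffices. It gives $c_N$ and $p_N$, with $|c_N|\le C+K$, such that
\[
E\,F(c_N+S_{p_N})\ge\alpha-N^{-1}\log2,\qquad E\,G(c_N+S_{p_N})\ge\beta-N^{-1}\log2,
\]
and the theorem follows along a convergent subsequence as $N\to\infty$.

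\emph{Step 2: a first-order condition.} Let $\lambda_1,\lambda_2>0$ be the two terms of $\Theta(\phi)$, and let $\Lambda=\lambda_1F+\lambda_2G$. Fix $k$, and let $\phi_0\le\phi_1\le\phi_0+1$ be the sections of $\phi$ at $y_k=0$ and $y_k=1$. Call a function $g$ on $\{0,1\}^{K-1}$ \emph{admissible} if it changes by at most $1$ in each coordinate, $|g-\phi_0|\le1$ and $|g-\phi_1|\le1$.

Given an admissible $g$, add to coordinate $k$ a third value, with probability $\zeta$ and section $g$. Multiply the other two probabilities by $1-\zeta$. The result is a competitor in Step 1. The derivative of $\Theta$ at $\zeta=0$ is $N\{E\,\Lambda(\phi)-E\,\Lambda(g)\}$, and it must be nonnegative. Both $\phi_0$ and $\phi_1$ are admissible, and $E\,\Lambda(\phi)$ is an average of $E\,\Lambda(\phi_0)$ and $E\,\Lambda(\phi_1)$ with positive weights. Therefore
\begin{equation}\label{eq:foc}
E\,\Lambda(g)\le E\,\Lambda(\phi_0)=E\,\Lambda(\phi_1)\qquad\text{for every admissible }g .
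\end{equation}
Taking $g=\phi_0+1$ and $g=\phi_1-1$ shows that $\Lambda$ is not strictly monotone. So it is V-shaped at a finite point. After translating $\phi$ and $\Lambda$, we take this point to be $0$.

\emph{Step 3: the extremal function is additive.} Let $\omega$ be the smallest increment of $\phi$, and choose a direction $k$ in which it occurs. Suppose that $\omega<1$.

Apply Lemma~\ref{lem:key} with $g=\phi_0$ and $\tilde g=\phi_1$. Here $M-m\ge0$, which defines $d$ and $\eta$. The raised function in (\ref{eq:pert}) lies between $\phi_0$ and $\phi_0+1$, and the lowered function lies between $\phi_1-1$ and $\phi_1$. Each changes by at most $1$ in each coordinate. So both are admissible, and (\ref{eq:pert}) follows from (\ref{eq:foc}). Let $T$ be the set given by the lemma. The increments of $h$ and $\tilde h$ lie in $[0,1-\omega]$, so for every $z$,
\[
h(z)\ge M-(1-\omega)|T\setminus z|,\qquad \tilde h(z)\le m+(1-\omega)|T\cap z| .
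\]
Subtracting gives $\phi_1(z)-\phi_0(z)\ge\eta+\omega d$. Minimizing over $z$ gives $\omega\ge\eta+\omega d$. Since $\eta>0$, we get $d=0$ and $\omega>0$.

Now $T$ is empty. So the nondecreasing function $h$ attains its maximum at the empty set, and $\tilde h$ attains its minimum at the full set. Both are therefore constant. That is, $\phi_0(y)=c+|y|$ for some $c$, and $\phi_1=\phi_0+\omega$.

Apply Lemma~\ref{lem:key} again, this time with $g=\phi_1$ and $\tilde g=\phi_0$. Then $M-m=-\omega$, so $d=-1$ and $\eta=1-\omega$. The functions in (\ref{eq:pert}) are $\phi_1+\theta$ and $\phi_0-\theta$, which are admissible for $0\le\theta\le1-\omega$. The lemma gives $d\ge0$, a contradiction. Hence $\omega=1$, and $\phi(y)=c+|y|$ on $\{0,1\}^K$ for some $c$.

\emph{Step 4: the probabilities are equal.} This step is a variant of an argument of Hoeffding (1956). Let $\Delta_j=\Lambda(c+j+1)-\Lambda(c+j)$ and $s=\lfloor-c\rfloor$. Then $\Delta_j<0$ for $j<s$ and $\Delta_j>0$ for $j>s$.

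Suppose that $p_k\ne p_l$. Let $q_j$ be the probability that the other $K-2$ coordinates sum to $j$, which is positive exactly for $0\le j\le K-2$. The equality in (\ref{eq:foc}), for directions $l$ and $k$, says that
\[
(1-t)\sum_j\Delta_jq_j+t\sum_j\Delta_jq_{j-1}=0\qquad\text{for }t=p_k\text{ and }t=p_l .
\]
So both sums vanish. The first would be negative if $s\ge K-1$, and the second would be positive if $s\le0$. Hence $1\le s\le K-2$, and
\[
\sum_j\Delta_j\,(q_{j-1}q_s-q_jq_{s-1})=0 .
\]
Every term is nonnegative, by Lemma~\ref{lem:mlr} with $d=-1$ and $\mathcal U=\mathcal D=\{0,1\}^{K-2}$. The term $j=0$ is positive. This contradiction completes the proof.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:iso}}

\begin{proof}
If $P(A)=0$ or $P(B)=0$, take $r=0$ and $p=1$ or $p=0$, respectively. Otherwise, by inner regularity and compactness of the set of pairs $(p,r)$, we may assume that $A$ is compact. Then the Hamming distance to $A$ is Borel measurable. Let $f$ be the minimum of this distance and $D$. It changes by at most $1$ in each coordinate, and it equals $0$ on $A$ and $D$ on $B$.

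Let $0<\epsilon<\min\{1/2,P(A),P(B)\}$. Choose a Lipschitz function $F$ that vanishes on $(-\infty,D/2]$, has $F'>0$ almost everywhere on $(D/2,\infty)$, and satisfies $F(D-\epsilon)=\epsilon$, $F(D)=1$ and $F\le1+\epsilon$. Put $G(t)=F(D-t)$. Theorem~\ref{thm:ext} gives $c$ and $p$ with
\[
P(A)\le\epsilon+\pr(c+S_p<\epsilon),\qquad P(B)\le\epsilon+\pr(c+S_p>D-\epsilon).
\]
Let $r$ be the largest integer with $c+r<\epsilon$. The first event is $\{S_p\le r\}$. The second implies $S_p-r>D-2\epsilon>D-1$, and so implies $S_p\ge r+D$. Both events have positive probability, so $0\le r\le K-D$. Now let $\epsilon\to0$ along a sequence on which $(p,r)$ converges.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
Fix $x=x_i$ and write $e=e(x)$. The conditional mean of $r_C$ given $(x,u,Z)$ lies in $[0,1]$, and by (A1) it does not depend on $Z$. Hence
\begin{equation}\label{eq:hinge}
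a_i-\lambda b_i\le E\Big\{\frac{\pi}{e}-\lambda\frac{1-\pi}{1-e}\Big\}_+ .
\end{equation}
Apply Lemma~\ref{lem:red} with $G=H$ and $F=\{H/e-\lambda(1-H)/(1-e)\}_+$. In bounding the right side of (\ref{eq:hinge}), we may thus assume that $u\sim Q_p$ and $\pi=H(g)$, where $g$ has increments in $[0,\gamma_k]$ in direction $k$. The distribution of $u$ among controls is then $P_0\propto Q_p/\{1+\exp(g)\}$. The right side of (\ref{eq:hinge}) equals $E_{P_0}(\xi-\lambda)_+$, where $\xi=\exp(g)/E_{P_0}\exp(g)$.

\emph{Step 1: passing to an exponential tilt.} For $\kappa\in[0,1]$, let $M_\kappa$ be the probability distribution proportional to $\exp(-\kappa g)Q_p$. The density of $P_0$ is a decreasing function of $g$ with respect to $M_0$, and an increasing function of $g$ with respect to $M_1$. So $E_{M_1}\xi\le1\le E_{M_0}\xi$, and we can choose $\kappa$ with $E_{M_\kappa}\xi=1=E_{P_0}\xi$.

The density of $P_0$ with respect to $M_\kappa$ is proportional to $\exp(\kappa g)/\{1+\exp(g)\}$, which is log-concave in $g$. Thus, on the support of $Q_p$, it is at least $1$ when $\xi$ lies in some closed interval $[\xi_1,\xi_2]$ with $\xi_1\le\xi_2$ finite, and less than $1$ otherwise. We now use the crossing argument of Karlin and Novikoff (1963). Let $\ell$ be the affine function that agrees with $(\xi-\lambda)_+$ at $\xi_1$ and $\xi_2$, or a supporting line there if $\xi_1=\xi_2$. Then $\{(\xi-\lambda)_+-\ell(\xi)\}(P_0-M_\kappa)\le0$ at every point. Since $\ell(\xi)$ has the same mean under both distributions,
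\[
E_{P_0}(\xi-\lambda)_+\le E_{M_\kappa}(\xi-\lambda)_+=M'(\mathcal A)-\lambda M_\kappa(\mathcal A).
\]
Here $M'=\xi M_\kappa\propto\exp\{(1-\kappa)g\}Q_p$ is a probability distribution, and $\mathcal A=\{\xi>\lambda\}$ is an up-set.

\emph{Step 2: passing to product distributions.} Let $g^*(y)=\sum_k\gamma_ky_k$, so that $g^*-g$ is nondecreasing. Define $q$ by $Q_q\propto\exp(-\kappa g^*)Q_p$. Then $Q_{q^+}\propto\exp\{(1-\kappa)g^*\}Q_p$. The density of $M_\kappa$ with respect to $Q_q$ is nondecreasing, and the density of $M'$ with respect to $Q_{q^+}$ is nonincreasing. Harris's (1960) inequality states that nondecreasing functions are nonnegatively correlated under a product measure. It gives $M_\kappa(\mathcal A)\ge Q_q(\mathcal A)$ and $M'(\mathcal A)\le Q_{q^+}(\mathcal A)$. Therefore
\[
a_i-\lambda b_i\le Q_{q^+}(\mathcal A)-\lambda Q_q(\mathcal A)\le\delta(\lambda).
\]
Averaging over $i$ and minimizing over $\lambda$ gives (\ref{eq:rho}).

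\emph{Step 3: sharpness.} Take $u\sim Q_p$ and $f=c+g^*(u)$. Given $u$, let $r_C$ be Bernoulli with mean $\varphi(u)$, where $\varphi:\{0,1\}^K\to[0,1]$. As $c\to-\infty$, the distributions of $u$ among controls and among treated units tend to $Q_p$ and $Q_{p^+}$. So $(b_i,a_i)$ can approach any point of the compact set
\[
\mathcal C=\{(E_{Q_p}\varphi,\ E_{Q_{p^+}}\varphi):\ p\in[0,1]^K,\ 0\le\varphi\le1\}.
\]
The maximum of $a-\lambda b$ over $(b,a)\in\mathcal C$ is $\delta(\lambda)$, which proves the first claim of sharpness.

Since $p$ and $\varphi$ may vary with $x_i$, the pair $(\bar b,\bar a)$ can approach any point of the convex hull of $\mathcal C$. The upper boundary of this hull is a concave, upper semicontinuous function on $[0,1]$ with maximum $1$ at $b=1$. It is therefore nondecreasing and equal to the infimum of its affine majorants of nonnegative slope. That infimum is $\rho$.

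\emph{Step 4: equal strengths.} If the $\gamma_k$ are equal, use (\ref{eq:cx}) in place of Lemma~\ref{lem:red} to bound (\ref{eq:hinge}). Then the $p_k$ are equal, so the $q_k$ are equal, and $\mathcal A=\{|y|\ge r\}$ for some $r$. By Step 3, $\delta(\lambda)$ is thus the maximum of $\pr(S_{q^+}\ge r)-\lambda\pr(S_q\ge r)$ over scalar $q$ and integer $r$. The values $1-\lambda$ and $0$, which arise for $r\le0$ and $r>K$, are also obtained with $r=1$ and $q=1$ or $q=0$. For $1\le r\le K$ and $0<q<1$, the derivative in $q$ has the sign of $\Gamma^r(1-q+\Gamma q)^{-(K+1)}-\lambda$. This decreases in $q$, so the maximum is at $q_r$.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:gauss}}

\begin{proof}
Let $N_1,N_2,\dots$ be independent standard normal variables. The square $[-|z|,|z|]^2$ contains the disc of radius $|z|$, so
\[
4\Phi(z)\{1-\Phi(z)\}=1-\pr(|N_1|\le|z|,\ |N_2|\le|z|)\le\exp(-z^2/2).
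\]
It follows that $\Phi^{-1}\circ H$ has derivative at most $\sqrt{2\pi}/4=(\pi/8)^{1/2}$. So the shift $m_k=\Phi^{-1}(p_k^+)-\Phi^{-1}(p_k)$, taken to be $0$ if $p_k\in\{0,1\}$, lies in $[0,(\pi/8)^{1/2}\gamma_k]$. The same coordinatewise thresholding maps $(N_k)$ to $Q_p$ and $(N_k+m_k)$ to $Q_{p^+}$. By the Neyman--Pearson lemma, $\mathcal C$ lies below the curve $\Phi\{\Phi^{-1}(b)+(\pi/8)^{1/2}\|\gamma\|\}$. The curve is concave, so $\rho$ lies below it too.

For the limit, let $L=Q_{p^+}/Q_p$. Under $Q_p$, $\log L$ is a sum of independent terms with ranges $\gamma_k$. Its variance is $\sigma_p^2=\sum_k\gamma_k^2p_k(1-p_k)\le\|\gamma\|^2/4$, and its mean is $-\sigma_p^2/2+O(\|\gamma\|^2\max_k\gamma_k)$. Along any subsequence on which $\sigma_p\to s$, Lindeberg's theorem shows that $\log L$ converges in distribution to $N(-s^2/2,s^2)$. Since $E(L-\lambda)_+=1-\lambda+E(\lambda-L)_+$, this expectation converges to
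\[
\delta_s(\lambda)=\sup_{0<b<1}\big[\Phi\{\Phi^{-1}(b)+s\}-\lambda b\big],
\]
which is nondecreasing in $s$. Hence $\limsup\delta(\lambda)\le\delta_{\sigma/2}(\lambda)$, and so $\limsup\rho(b)\le\Phi\{\Phi^{-1}(b)+\sigma/2\}$.

Conversely, take every $p_k=1/2$ and $\varphi=1\{\log L>t\}$. The resulting points of $\mathcal C$ converge to a point of the limiting curve, and every interior point of the curve arises for some $t$. As $\rho$ is nondecreasing and the curve is continuous, the matching lower bound follows.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:test}}

\begin{proof}
Conditionally on the covariates and treatments, the variables $T_i$ and $C_i$ are mutually independent, lie in $[0,1]$, and have means $\mu_i$ and $b_i$. If $\tau\le\tau_0$, Theorem~\ref{thm:sharp} gives $\bar\mu\le\tau_0+\rho(\bar b)$. Hence
\[
W\le I\kl_+(\bar T,\bar\mu)+I\kl_-(\bar C,\bar b).
\]
Theorem~1 of Hoeffding (1963) allows unequal means. It shows that each term is at least $w$ with probability at most $\exp(-w)$, for every $w>0$. The two terms are independent. So $W$ is stochastically no larger than a sum of two independent standard exponential variables, whose survival function is $(1+w)\exp(-w)$.

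For consistency, note that $\rho$ is upper semicontinuous, so the constraint set in the definition of $W$ is closed. If $\mu-\rho(b)>\tau_0$, then $(\bar T,\bar C)$ converges in probability to a point at positive distance from that set. The set is also closed under decreasing $\mu$ and increasing $b$. By Pinsker's inequality, $W/I$ is therefore bounded away from zero with probability tending to one.
\end{proof}

\section*{References}
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alon, N., Boppana, R. and Spencer, J. (1998). An asymptotic isoperimetric inequality. \emph{Geom. Funct. Anal.} 8.

Bollob\'as, B. and Leader, I. (1991). Isoperimetric inequalities and fractional set systems. \emph{J. Combin. Theory A} 56.

Ding, P. and VanderWeele, T. J. (2016). Sensitivity analysis without assumptions. \emph{Epidemiology} 27.

Dong, J., Durfee, D. and Rogers, R. (2020). Optimal differential privacy composition for exponential mechanisms and the cost of adaptivity. arXiv:1909.13830.

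Dong, J., Roth, A. and Su, W. J. (2022). Gaussian differential privacy. \emph{J. R. Stat. Soc. B} 84.

Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39.

Fogarty, C. B. and Hasegawa, R. B. (2019). Extended sensitivity analysis for heterogeneous unmeasured confounding with an application to sibling studies of returns to education. \emph{Ann. Appl. Stat.} 13.

Frazier, A., Heng, S. and Zhou, W. (2026). Confounding heterogeneity in multivariate sensitivity analysis for observational studies. arXiv:2611.23568.

Groenwold, R. H. H. et al.\ (2016). Sensitivity analysis for the effects of multiple unmeasured confounders. \emph{Ann. Epidemiol.} 26.

Harper, L. H. (1966). Optimal numberings and isoperimetric problems on graphs. \emph{J. Combin. Theory} 1.

Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56.

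Hasegawa, R. and Small, D. (2017). Sensitivity analysis for matched pair analysis of binary data: from worst case to average case analysis. \emph{Biometrics} 73.

Heng, S. and Small, D. S. (2020). Sharpening the Rosenbaum sensitivity bounds to address concerns about interactions between observed and unobserved covariates. arXiv:2004.00766.

Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} 27.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58.

Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. \emph{Pacific J. Math.} 13.

Katona, G. (1964). Intersection theorems for systems of finite sets. \emph{Acta Math. Acad. Sci. Hungar.} 15.

Lin, M., Fogarty, C. B. and Xu, G. (2026). Stochastic sensitivity analysis for matched observational studies. arXiv:2606.05120.

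Owhadi, H., Scovel, C., Sullivan, T. J., McKerns, M. and Ortiz, M. (2013). Optimal uncertainty quantification. \emph{SIAM Rev.} 55.

Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. \emph{Biometrika} 74.

Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd ed. Springer.

Rosenbaum, P. R. and Rubin, D. B. (1983). Assessing sensitivity to an unobserved binary covariate in an observational study with binary outcome. \emph{J. R. Stat. Soc. B} 45.

Smith, L. H., Mathur, M. B. and VanderWeele, T. J. (2021). Multiple-bias sensitivity analysis using bounds. \emph{Epidemiology} 32.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81.

Wu, D. and Li, X. (2025). Sensitivity analysis for quantiles of hidden biases in matched observational studies. \emph{J. Amer. Statist. Assoc.}

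Yu, L. (2022). Exact exponents for concentration and isoperimetry in product Polish spaces. arXiv:2205.07596.

\end{document}
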